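\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\mathbf t}
\newcommand{\bn}{\mathbf n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Doubly periodic solitons: a short proof]{A short construction of doubly periodic self-translating surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen showed that a periodic family of grim reaper cylinders in general position can be desingularized into embedded self-translating surfaces for the mean curvature flow. We give a short, self-contained proof. A single initial surface is perturbed by a vector field, of which only the derivatives are measured. The obstructions coming from the Scherk surfaces become point sources in a first order linear ODE, which is integrated on each grim reaper separately. The contraction principle then gives the solution.
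\end{abstract}

\maketitle

\section{Introduction}

The mean curvature flow moves a surface in $\R^3$ by translation with velocity $\vec e_y$ exactly when
\begin{equation}\label{eq:soliton}
H-\vec e_y\cdot\nu=0,
\end{equation}
where $\nu$ is a unit normal and $H\nu$ is the mean curvature vector. Such a surface is called \emph{self-translating}, or a \emph{soliton}. The basic example is
\[
\widetilde\Gamma=\{(x,y,z): |x|<\pi/2,\ y=-\ln\cos x\}.
\]
We use the name \emph{grim reaper} for any translate of $\widetilde\Gamma$, and for its cross-section in the $xy$-plane. Vectors in that plane are called \emph{horizontal}. Rotationally symmetric solitons appear in \cite{AW,CSS}, examples of finite genus in \cite{DDN,Sm}, and periodic examples in \cite{HMW}. Nguyen desingularized finite families of grim reapers in \cite{N1} and periodic families in \cite{N2}. We reprove the two theorems of \cite{N2}.

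\begin{theorem}[Nguyen]\label{thm:cor}
Let $\vec a=(a_x,a_y,0)$, where $a_x$ is neither $0$ nor of the form $\pm\pi/q$, $q\in\mathbf N$. For every $\tau>0$ below a constant depending only on $\vec a$, there is a soliton, obtained by desingularizing grim reapers, that is invariant under the translations by $\vec a$ and by $2\pi\tau\vec e_z$.
\end{theorem}

This is a consequence of the main result, Theorem \ref{thm:main}. Let $\vec a$ be horizontal, let $\widetilde\Gamma_1,\dots,\widetilde\Gamma_{N_\Gamma}$ be grim reapers, and put $G=\bigcup_{j\in\Z}\bigcup_{n}(\widetilde\Gamma_n+j\vec a)$.

\begin{definition}
The family $G$ is in \emph{general position} if the planes asymptotic to its ends are pairwise at least $\eps$ apart for some $\eps>0$, and no line lies on three of its grim reapers.
\end{definition}

Let $N_I$ be the number of intersection lines modulo $\vec a$, and let $\delta$ be the least distance between two intersection lines. Let $\delta_\Gamma$ be the least angle that a grim reaper makes, along an intersection line, with the other grim reaper or with $\vec e_y$. Choose positive integers $m_1,\dots,m_{N_I}$.

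\begin{theorem}[Nguyen]\label{thm:main}
Let $G$ be in general position. There are $\tau_0>0$, depending only on $N_I$, $\max_k m_k$, $\delta$ and $\delta_\Gamma$, and surfaces $\cM_\tau$, $0<\tau<\tau_0$, with the following properties.
\begin{enumerate}
\item $\cM_\tau$ is a complete embedded soliton.
\item $\cM_\tau$ is invariant under translation by $2\pi\tau\vec e_z$.
\item $\cM_\tau$ is invariant under translation by $\vec a$.
\item If $U\subset\R^2$ is open and $U\times\R$ is at positive distance from the intersection lines, then $\cM_\tau$ converges to $G$ in $U\times\R$ as $\tau\to0$, uniformly in every $C^r$ norm.
\item Let $T_{kj}$ be the horizontal translation taking the $k$th intersection line of the $j$th period to the $z$-axis. As $\tau\to0$, the surfaces $\tau^{-1}T_{kj}(\cM_\tau)$ converge, in every $C^r$ norm on compact sets, to a Scherk surface with $m_k$ periods between $z=0$ and $z=2\pi$.
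\end{enumerate}
\end{theorem}

The set $U$ in (4) may be unbounded. If $U\times\R$ merely avoids the intersection lines, (4) gives locally uniform convergence, which is all that (5) allows. The gap $\eps$ plays the following role. The gluing produces immersed solitons for all $\tau<\tau_0$, and we show that they are embedded once $\tau$ is also small compared with $\eps$. (The embeddedness constant in \cite[Section 3]{N2} depends on $\eps$ too.) For the remaining values of $\tau$ we use the surface built for $\tau/q$, with $q$ a large integer. This relabelling gives the theorem as stated; we do not claim that the surfaces glued directly at those values are embedded.

The proof in \cite{N2} rests on \cite{N1}, which follows Kapouleas \cite{K}; see also Traizet \cite{T}. Translations of a Scherk surface obstruct the linearized equation. To cancel them, and to obtain exponential decay, Nguyen builds a family of initial surfaces from unbalanced configurations and dislocated, bent Scherk surfaces, and selects the parameters with Schauder's fixed point theorem. Periodicity requires a further induction through the configuration.

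Here there is one initial surface and no parameter. Equation \eqref{eq:soliton} involves only the derivatives of an immersion. We therefore perturb by an $\R^3$-valued field, not necessarily normal, and control only its derivatives, in a norm of $L^1$ type. Moving a Scherk surface then costs nothing, and all unbalancing can be done at the linear level. At that level the grim reapers decouple. Each of them is still an infinite line in the quotient by $\vec a$, so periodicity imposes no condition.

The use of Scherk surfaces, of the reflection $z\mapsto-z$, and of a flux formula to cancel the obstruction comes from \cite{K,N1,T}. Letting the ends absorb a cokernel is the idea behind the deficiency spaces described in \cite{MP}. Lemma \ref{lem:kernel} is due to Montiel and Ros \cite{MR}; we include a version of their Dirichlet--Neumann argument. Apart from the equation of Scherk's surface, we use only textbook tools, chiefly interior Schauder estimates \cite{GT} and the Fredholm alternative.

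Section \ref{sec:cor} deduces Theorem \ref{thm:cor}. Sections \ref{sec:flex} and \ref{sec:scherk} solve the linearized equation on the grim reapers and on a Scherk surface. Section \ref{sec:pert} combines the two and proves Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:cor} from Theorem \ref{thm:main}}\label{sec:cor}

We use configurations from \cite{N2}, and may assume $a_x>0$. If $a_x<\pi$, take $G=\bigcup_j(\widetilde\Gamma+j\vec a)$. The asymptotic planes $x=ja_x\pm\pi/2$ are distinct because $\pi/a_x\notin\mathbf N$, and they are uniformly separated by periodicity. A point on three of the grim reapers would give three collinear points on the strictly convex curve $\widetilde\Gamma$. So $G$ is in general position and Theorem \ref{thm:main} applies.

If $a_x>\pi$, put $K=\lfloor a_x/\pi\rfloor+1$. Then $\pi/2<a_x/K<\pi$, and the first case applies to $\vec a/K$. To rule out the shorter period, first raise every $K$th grim reaper slightly. \qed

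\section{Flexibility of the configuration}\label{sec:flex}

From now on $C$ and $c$ are positive constants depending only on $N_I$, $\max_k m_k$, $\delta$ and $\delta_\Gamma$, and $\tau$ is small in terms of these. Put $\delta_0=\min(\delta,1)/5$. Fix a smooth even function $\chi:\R\to[0,1]$ equal to $1$ on $[-1,1]$ and supported in $(-2,2)$.

This section takes place in the $xy$-plane. A grim reaper has the arc length parametrization $t\mapsto(b+\arctan\sinh t,\ b_0+\ln\cosh t)$. Its curvature is $\sech t$, and its tangent and normal are
\[
\bt=(\sech t,\tanh t),\qquad \bn=(-\tanh t,\sech t).
\]
The angle from $\vec e_x$ to $\bt$ equals $x-b$.

\begin{lemma}\label{lem:sep}
Let $q$ and $q'$ be points on grim reapers of $G$, with $\eta=|q-q'|<\min(c,\eps)$. If the two grim reapers coincide, the arc from $q$ to $q'$ has length at most $C\eta$. Otherwise they cross within arc length $C\eta$ of both points.
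\end{lemma}

\begin{proof}
In the first case the tangent turns by at most $\eta$ along the arc. In the second, let $x=b$ and $x=b'$ be the two axes. Since $\eta<\eps$, general position forces $0<|b-b'|<\pi$. The curves therefore cross, at the angle $|b-b'|\in[\delta_\Gamma,\pi-\delta_\Gamma]$. The angle between the tangents at $q$ and $q'$ differs from this by at most $\eta$, and the curvatures are at most $1$. Apply the inverse function theorem to the difference of the two parametrizations.
\end{proof}

Grim reapers that meet no other are set aside until Section \ref{ssec:end}. If none remains, take $\cM_\tau=G$. Modulo $\vec a$, at most $2N_I$ remain. We parametrize them by $\Gamma:\cC\to\R^2/\Z\vec a$, where $\cC$ is a disjoint union of copies of $\R$.

The $k$th intersection point $p_k$ has two preimages $t_{k1},t_{k2}\in\cC$, and preimages on the same line are at least $\delta$ apart. When $k$ is understood, $\bt_i$ and $\bn_i$ denote the tangent and normal at $t_{ki}$. We number them so that $\bt_2$ is $\bt_1$ rotated counterclockwise by an angle $\beta\in[\delta_\Gamma,\pi-\delta_\Gamma]$.

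Vary $\Gamma$ by a field $w:\cC\to\R^2$ with $w'=\lambda\bt+\mu\bn$. To first order, the speed changes by $\lambda$ and the tangent angle by $\mu$. So the left side of \eqref{eq:soliton} changes by
\[
\mathcal Jw=\mu'+\mu\tanh t-\lambda\sech t .
\]
Tangential fields are reparametrizations and lie in the kernel of $\mathcal J$.

On each line of $\cC$ fix a base point $t_*\in[0,1]$ different from all the $t_{ki}$. Given a signed measure $\fm$ on $\cC$ with finite total variation $|\fm|$ and no atom at a base point, define
\[
\mu(t)=\int_{t_*}^t\frac{\cosh r}{\cosh t}\,d\fm(r),\qquad w_0(t)=\int_{t_*}^t\mu\bn\,dr .
\]

\begin{proposition}\label{prop:flex}
There is a smooth tangential field $w_1$, linear in $\fm$ and supported within $2\delta_0$ of the $t_{ki}$, such that $w=w_0+w_1$ has the following properties.
\begin{enumerate}
\item $\mathcal Jw=\fm$, and $w''=\bn\,\fm+\mu(\bn'-\tanh t\;\bn)+w_1''$, as distributions.
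\item $\sup|w|+\sup|\mu|+\int|\mu|\,dt+\|w_1\|_{C^3}\le C|\fm|$.
\item $w(t_{k1})=w(t_{k2})$ for every $k$. This common value is $\xi_k=\int\mathcal K_k\,d\fm$, where $\mathcal K_k$ is independent of $\fm$, bounded, and continuous away from the base points.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\mu'+\mu\tanh t=\fm$, which gives (1) for any tangential $w_1$. For $r$ between $t_*$ and $t$ we have $\cosh r/\cosh t\le Ce^{-|t-r|}$. This gives the bounds on $\mu$ and $w_0$. By Fubini's theorem, $w_0(t)$ is the integral against $d\fm(r)$ of a bounded kernel that is continuous for $r\ne t_*$.

Let $\xi_k$ be the vector with $\xi_k\cdot\bn_i=w_0(t_{ki})\cdot\bn_i$ for $i=1,2$. Then $\xi_k-w_0(t_{ki})=\ell_{ki}\bt_i$ with $|\ell_{ki}|\le C|\fm|$. Take $w_1=\sum_{k,i}\ell_{ki}\,\chi((t-t_{ki})/\delta_0)\,\bt$.
\end{proof}

\section{Scherk surfaces}\label{sec:scherk}

Fix $k$, and write $m=m_k$ and $S^1=\R/2\pi\Z$. Let $\Sigma=\Sigma_k\subset\R^2\times S^1$ be the set of points $Z=s_1\bt_1+s_2\bt_2+z\vec e_z$ with
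\begin{equation}\label{eq:scherk}
\sinh ms_1\sinh ms_2+\cos\beta\,\cosh ms_1\cosh ms_2=\cos mz .
\end{equation}
This is Scherk's connected, embedded minimal surface with $m$ periods. Indeed, for $m=1$, $\theta=\beta/2$ and $\bt_{1},\bt_2=(\cos\theta,\mp\sin\theta)$, it is the classical equation $\cos^2\theta\cosh\frac{x}{\cos\theta}-\sin^2\theta\cosh\frac{y}{\sin\theta}=\cos z$. Differentiating \eqref{eq:scherk} gives the unit normal:
\begin{equation}\label{eq:gauss}
\begin{gathered}
\nu\cdot\bn_1=\tanh ms_1,\qquad \nu\cdot\bn_2=-\tanh ms_2,\\
\nu\cdot\vec e_z=\frac{\sin mz}{\sin\beta\,\cosh ms_1\cosh ms_2}.
\end{gathered}
\end{equation}
These formulas can be solved for $s_1,s_2,z$. They show that $\nu$ maps each of the $2m$ pieces $\{j\pi<mz<(j+1)\pi\}$ diffeomorphically onto an open hemisphere.

Divide \eqref{eq:scherk} by $\cosh ms_1$. For large $|s_1|$ the resulting equation is monotone in $s_2$ and has a unique solution $s_2=h(e^{-|s_1|},z)$, with one function $h$ for each sign of $s_1$. By the implicit function theorem, $h(\rho,z)$ is smooth up to $\rho=0$, where it is constant. The same holds with the indices exchanged.

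Put $d=\max(|s_1|,|s_2|)$ and fix a large constant $d_0$. The set $\{d\ge d_0-1\}$ consists of four such graphs, the \emph{wings}, with coordinates $(s,z)=(s_i,z)$. We call $\{d\le d_0\}$ the \emph{core}. The second fundamental form $A$ and its derivatives are $O(e^{-d})$.

We use a reference metric that equals $ds^2+dz^2$ for $d\geq d_0$ and the induced metric for $d\le d_0-1$, interpolated by a cut-off function of $d$. Let $D$ be its covariant derivative. For a tensor $u$, let $[u](P)$ be the $C^{0,1/2}$ norm of $u$ on the unit ball about $P$, and set
\[
\|u\|_\Omega=\int_\Omega[u].
\]
We omit $\Omega$ when it is the whole surface. Note that $[uv]\le C[u][v]$ and $\sup[u]\le C\|u\|$. Norms refer to the reference metric. All other integrals on $\Sigma$, and the operator $L=\Delta+|A|^2$, refer to the induced metric, which is uniformly equivalent to it.

A function is \emph{even} if it is invariant under $z\mapsto-z$. Let $\cH$ be the Hilbert space of even functions with $\|u\|_\cH^2=\int(|Du|^2+e^{-d}u^2)<\infty$. Integrating along the wings gives
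\begin{equation}\label{eq:growth}
\|u\|_{L^2(B_2(P))}\le C\sqrt{1+d(P)}\,\|u\|_\cH .
\end{equation}
Hence $\cH$ embeds compactly in $L^2(e^{-d})$. Put $Q(u,\varphi)=\int(\nabla u\cdot\nabla\varphi-|A|^2u\varphi)$.

\begin{lemma}\label{lem:kernel}
The null space of $Q$ on $\cH$ consists of the functions $\zeta\cdot\nu$ with $\zeta$ horizontal.
\end{lemma}

\begin{proof}
These functions are in the null space, since $L\nu=0$ and $D\nu$ decays exponentially. Conversely, let $u$ be in the null space. As $u$ is even, $Q(u,\varphi)=0$ for all $\varphi$ of finite norm, even or not.

The Gauss map is conformal with area factor $|A|^2/2$. It turns the contribution of the $j$th piece to $Q$ into the form $Q_j(u)=\int(|\nabla u|^2-2u^2)$ on $H^1$ of a hemisphere. Take $\varphi=\nu\cdot\vec e_z$ on this piece and $\varphi=0$ elsewhere. Green's formula shows that $u$ has mean zero on the equator.

Write $u=u_0+u_1$ on the hemisphere, where $u_0$ is the average of $u$ over rotations about the pole. Then $Q_j(u)=Q_j(u_0)+Q_j(u_1)$, the function $u_0$ vanishes on the equator, and $u_1$ has mean zero. The first Dirichlet eigenvalue and the first nonzero Neumann eigenvalue of the hemisphere both equal $2$, with linear eigenfunctions. So $Q_j(u)\ge0$, with equality only if $u$ is linear in $\nu$. Since $\sum_jQ_j(u)=0$, we get $u=\zeta\cdot\nu$ on one piece, and then everywhere by unique continuation. Evenness makes $\zeta$ horizontal.
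\end{proof}

\begin{proposition}\label{prop:scherk}
Let $g\in C^{0,1/2}(\Sigma)$ be even and compactly supported, and put $E=\int(1+d)[g]$. There is an even function $v$, linear in $g$, such that
\begin{gather*}
Lv=g+|A|^2\zeta\cdot\nu,\qquad \zeta=-\frac{3}{8\pi m}\int g\nu,\\
[v]\le CE\sqrt{1+d},\qquad \|Dv\|_{\{d\le r\}}+\|D^2v\|_{\{d\le r\}}\le CE\sqrt r\quad(r\ge1).
\end{gather*}
\end{proposition}

\begin{proof}
On $\cH$ consider the form
\[
\widetilde Q(u,\varphi)=Q(u,\varphi)+\Big(\int|A|^2u\nu\Big)\cdot\Big(\int|A|^2\varphi\nu\Big).
\]
The two vectors in parentheses are horizontal, and $\int|A|^2\nu\otimes\nu=\frac{8\pi m}3I$. If $\widetilde Q(u,\cdot)=0$, testing with the horizontal components of $\nu$ gives $\int|A|^2u\nu=0$, and then Lemma \ref{lem:kernel} gives $u=0$. Since $\widetilde Q$ is a compact perturbation of an equivalent inner product, it is invertible.

The surfaces for nearby $\beta$ can be identified by diffeomorphisms that respect the reflection and the wing coordinates and depend smoothly on $\beta$. Then $\widetilde Q$ is norm-continuous in $\beta$. Its inverse is therefore bounded by $C$ for $\beta\in[\delta_\Gamma,\pi-\delta_\Gamma]$.

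Solve $\widetilde Q(v,\varphi)=-\int g\varphi$ for all $\varphi\in\cH$. By \eqref{eq:growth}, $\|v\|_\cH\le CE$. The function $v$ satisfies the stated equation with $\zeta=\int|A|^2v\nu$, and testing with the horizontal components of $\nu$ gives the value of $\zeta$. The bound on $[v]$ follows from \eqref{eq:growth} and the Schauder estimates. Thus $[\Delta v-g]\le CEe^{-d}$. Applying the Schauder estimates to $v$ minus its mean on $B_2(P)$, we get
\[
[Dv](P)+[D^2v](P)\le C\big(\|Dv\|_{L^2(B_2(P))}+\|g\|_{B_3(P)}+Ee^{-d(P)}\big).
\]
Integrate over $\{d\le r\}$ and use the Cauchy--Schwarz inequality on the first term.
\end{proof}

\section{The initial surface and the perturbation problem}\label{sec:pert}

We dilate by $1/\tau$ and work modulo the translations by $\vec a/\tau$ and $2\pi\vec e_z$. For an immersion $X$, equation \eqref{eq:soliton} becomes
\[
F(X):=H_X-\tau\,\vec e_y\cdot\nu_X=0 .
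\]
We set $R=\tau^{-1/2}$ throughout.

\subsection{The initial surface}

The dilated grim reapers are the flat cylinders
\[
Y(s,z)=\tau^{-1}\Gamma(t)+z\vec e_z,\qquad t=\tau s .
\]
Remove from them the segments $|s-t_{ki}/\tau|<d_0$ and attach the cores of the $\Sigma_k$, identifying $s_i$ with $s-t_{ki}/\tau$. Call the resulting abstract surface $M$. It inherits the reference metric, the norms, and the reflection $z\mapsto-z$. On the cylinders, let $d$ be the distance from $s$ to the nearest $t_{ki}/\tau$. The subset $\{d\le2\delta_0/\tau\}$ of $M$ is then the disjoint union of the corresponding subsets of the $\Sigma_k$.

On the $k$th of these subsets, put $\gamma_i(t)=\Gamma(t_{ki}+t)-p_k$ and $\chi_i=\chi(\tau s_i/\delta_0)$, and define
\[
X_0=\tau^{-1}\big(p_k+\gamma_1(\tau\chi_2s_1)+\gamma_2(\tau\chi_1s_2)\big)+z\vec e_z .
\]
Elsewhere put $X_0=Y$. On a wing along $\gamma_1$ we have $X_0-Y=\tau^{-1}\gamma_2(\tau\chi_1h)$, and similarly along $\gamma_2$. So $X_0$ is smooth. Differentiating, we find
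\begin{align}
[D(X_0-Y)]&\le C(e^{-d}+\tau),& [D^2(X_0-Y)]&\le C(e^{-d}+\tau^2)&& (d\ge d_0+1),\label{eq:XY}\\
[D(X_0-Z)]&\le C\tau R,& [D^2(X_0-Z)]&\le C\tau&& (d\le3R).\label{eq:XZ}
\end{align}
In particular $X_0$ is an immersion and $\|D^2X_0\|\le C$.

To orient $M$, color each region of the plane by the parity of the number of grim reapers passing below it. The coloring is $\vec a$-periodic. On the cylinders choose the normal $\omega\bn$, $\omega=\pm1$, that points into the even regions. By \eqref{eq:gauss}, the normal of $\Sigma_k$ points into two opposite sectors along the wings. After replacing it by $-\nu$ if necessary, it agrees with this choice. Below, $\nu$ always denotes this normal of $\Sigma_k$.

Put $F_0=F(X_0)$. It vanishes for $d\ge2\delta_0/\tau$.

\begin{lemma}\label{lem:error}
On each core, $F_0/\tau$ is smooth in $\tau$ and the point, up to $\tau=0$. On each wing, for $d_0\le d\le2\delta_0/\tau$,
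\[
F_0=\tau^2\phi_0(\tau,\tau d)+\tau e^{-d}(\phi_1+d\,\phi_2),
\]
where $\phi_0$ is smooth and $\phi_1,\phi_2$ are smooth functions of $(\tau,\tau d,e^{-d},z)$, all with $C^1$ norm at most $C$. Consequently $\|F_0\|\le C\tau$.
\end{lemma}

\begin{proof}
On the core, $X_0-p_k/\tau$ is smooth in $\tau$ and equals the minimal immersion $Z$ at $\tau=0$.

Consider the wing $s_1=d$; the others are alike. Put $t=\tau s_1$ and $\rho=e^{-s_1}$, so that $\partial_{s_1}=\tau\partial_t-\rho\partial_\rho$. The first and second derivatives of $X_0$ are smooth functions of the independent variables $(\tau,t,\rho,z)$, and $DX_0$ is within $O(\tau+\rho)$ of an isometry. Hence $F_0=\Phi(\tau,t,\rho,z)$ with $\Phi$ smooth.

At $\rho=0$, the value of $\Phi$ is $\pm\tau$ times the left side of \eqref{eq:soliton} for the curve
\[
t\mapsto\gamma_1(t)+\gamma_2\big(\tau\chi(t/\delta_0)\,h|_{\rho=0}\big),
\]
which is a grim reaper when $\tau=0$. So $\Phi|_{\rho=0}=\tau^2\phi_0(\tau,t)$. At $\tau=t=0$, the value of $\Phi$ is the mean curvature of $\Sigma_k$, which is zero. Thus $\Phi-\tau^2\phi_0$ vanishes on $\{\rho=0\}$ and on $\{\tau=t=0\}$. By Taylor's formula it equals $\rho(\tau\phi_1+t\phi_2)$.
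\end{proof}

\subsection{The linear operator}

We perturb $X_0$ by fields $V:M\to\R^3$ that commute with the reflection, and measure them by
\[
\|V\|_*=\sup[DV]+\tau\|DV\|+\|D^2V\| .
\]
In an oriented orthonormal frame,
\[
F(X)=\mathsf a(DX)\cdot D^2X-\tau\,\mathsf b(DX),
\]
where $\mathsf a$ and $\mathsf b$ are fixed smooth functions of an injective matrix. For all the immersions we use, $DX$ stays in a fixed compact set of injective matrices, $[DX]\le C$, and $\|D^2X\|\le C$. We may therefore assume that $\mathsf a$ and $\mathsf b$ are defined for all matrices, with bounded derivatives. The linearization is
\[
F'(X)V=\mathsf a(DX)\cdot D^2V+\mathsf a'(DX)(DV)\cdot D^2X-\tau\,\mathsf b'(DX)(DV).
\]
Estimating term by term gives $\|F'(X)V\|\le C\|V\|_*$ and, for two such immersions,
\begin{equation}\label{eq:lip}
\|F'(X)V-F'(\hat X)V\|_\Omega\le C\Big(\sup_\Omega[D(X-\hat X)]+\|D^2(X-\hat X)\|_\Omega\Big)\|V\|_* .
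\end{equation}
The linearization of $H$ at the minimal immersion $Z$ is $V\mapsto L(V\cdot\nu)$. Also $X_0=Y$ for $d\ge2\delta_0/\tau$. So \eqref{eq:XY}, \eqref{eq:XZ} and \eqref{eq:lip} yield
\begin{align}
\|F'(X_0)V-F'(Y)V\|_{\{d\ge r\}}&\le C(e^{-r}+\tau)\|V\|_*\qquad(r\ge d_0+1),\label{eq:outer}\\
\|F'(X_0)V-L(V\cdot\nu)\|_{\{d\le3R\}}&\le C\tau R\,\|V\|_* .\label{eq:inner}
\end{align}
On the cylinders, if $W(s)=\tau^{-1}w(\tau s)$ and $u=u(s,z)$, then
\begin{equation}\label{eq:FY}
F'(Y)(W+u\bn)=\omega\big(\tau\mathcal Jw+u_{ss}+u_{zz}+\tau\tanh t\;u_s+\tau^2\sech^2t\;u\big).
\end{equation}

Let $\mathcal B$ be the Banach space of even functions $f$ on $M$ with $\|f\|<\infty$. We associate a measure on $\cC$ to each $f\in\mathcal B$. Fix a smooth function $\psi$ of $d$ that equals $0$ for $d\le d_0+1$ and $1$ for $d\ge d_0+2$. Extend $\omega\psi f$ by zero to the complete cylinders and write
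\[
\omega\psi f=\bar f(s)+\tilde f(s,z),
\]
where $\tilde f$ has mean zero on every circle. Put $I_{ki}=[t_{ki}-\tau R,\,t_{ki}+\tau R]$ and
\[
\fm_f=\tau^{-1}\bar f(t/\tau)\,dt+\sum_{k,i}\sigma_{ki}\,\delta_{t_{ki}},
\]
where the point masses $\sigma_{ki}$ are determined by the balancing condition
\begin{equation}\label{eq:balance}
2\pi\big(\fm_f(I_{k1})\,\bn_1+\fm_f(I_{k2})\,\bn_2\big)=\int_{\Sigma_k\cap\{d\le R\}}f\nu .
\end{equation}
This is possible because the right side is horizontal. The measure $\fm_f$ is linear in $f$, and $|\fm_f|\le C\|f\|$. Let $\xi_k(f)$ be the vector that Proposition \ref{prop:flex} assigns to $\fm_f$. Then $|\xi_k(f)|\le C\|f\|$.

\begin{proposition}\label{prop:inverse}
There is a linear map $\cP$ from $\mathcal B$ to fields commuting with the reflection such that
\[
\|\cP f\|_*\le C\tau^{-1/4}\|f\|,\qquad \|F'(X_0)\cP f-f\|\le C\tau^{1/4}\|f\| .
\]
Moreover, $|\cP f|\le C\|f\|/\tau$ everywhere, $|\cP f-\xi_k(f)/\tau|\le C\|f\|$ on the $k$th core, and $[D\cP f]+[D^2\cP f]\le C\|f\|$ for $d\ge3R$.
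\end{proposition}

\begin{proof}
All steps are linear in $f$, so we normalize $\|f\|=1$.

\emph{Step 1: the grim reapers.} Let $w$ be given by Proposition \ref{prop:flex} for $\fm_f$, and put $W(s)=\tau^{-1}w(\tau s)$. Away from the atoms, $\tau\mathcal Jw=\bar f$ and $\partial_s\mu=\bar f-\tau\mu\tanh t$. The second identity gives $[\mu]\le C(|\mu|+[\bar f])$. Parts (1) and (2) of Proposition \ref{prop:flex} then give $\|W\|_*\le C$ on $\{d\ge d_0\}$.

Let $u$ be the convolution of $\tilde f$ with the integrable function $\frac1{2\pi}\ln|1-e^{-|s|+iz}|$, which is the Green's function of the cylinder for the nonzero Fourier modes in $z$. Then $u_{ss}+u_{zz}=\tilde f$, the mean of $u$ on every circle is zero, and $\|u\|\le C$. The Schauder estimates give $\|Du\|+\|D^2u\|\le C$.

Define $V_1=W+u\bn$ where $\psi=1$. Near the $k$th core, define
\[
V_1=\xi_k/\tau+\psi\,(W+u\bn-\xi_k/\tau).
\]
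Since $W=\xi_k/\tau$ at both points $t_{ki}/\tau$, we have $|V_1-\xi_k/\tau|\le Cd$ on $\Sigma_k\cap\{d\le3R\}$. Hence $\|V_1\|_*\le C$, and also $|V_1|\le C/\tau$. By \eqref{eq:FY} and \eqref{eq:outer}, the remainder $g=f-F'(X_0)V_1$ satisfies
\begin{equation}\label{eq:tail}
\|g\|_{\{d\ge r\}}\le C(e^{-r}+\tau)\qquad\text{for all }r\ge0 .
\end{equation}
For $r\le d_0+3$ this is just the bound $\|g\|\le C$.

\emph{Step 2: the remainder is almost balanced.} Let $\Omega=\Sigma_k\cap\{d\le R\}$, let $\eta$ be its outer conormal, and put $\varphi=(V_1-\xi_k/\tau)\cdot\nu$. Since $L\nu=0$, Green's formula gives
\[
\int_\Omega\nu\,L(V_1\cdot\nu)=\int_{\partial\Omega}(\nu\,\partial_\eta\varphi-\varphi\,\partial_\eta\nu).
\]
On the circle $s_i=\pm R$, up to errors $O(e^{-R})$, we have $\nu=\omega\bn_i$, $D\nu=0$ and $\eta=\pm\partial_s$, and the length element is $dz$. The field $u\bn$ has mean zero on circles. So, up to $O(Re^{-R})$, the boundary integral equals
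\[
2\pi\sum_{i=1}^2\Big(\bn_i\cdot\big(w'(t_{ki}+\tau R)-w'(t_{ki}-\tau R)\big)\Big)\bn_i .
\]
By Proposition \ref{prop:flex}, $w''-\bn\,\fm_f$ is a bounded function, and $\bn=\bn_i+O(\tau R)$ on $I_{ki}$. The sum is therefore the left side of \eqref{eq:balance}, up to $O(\tau R)$. Together with \eqref{eq:inner}, this gives $|\int_\Omega g\nu|\le C\tau R$.

\emph{Step 3: the Scherk surfaces.} Put $\chi_R=\chi(d/R)$, and apply Proposition \ref{prop:scherk} to $\chi_Rg$ on each $\Sigma_k$. Integrating \eqref{eq:tail} over $0\le r\le3R$ gives $E\le C$. Step 2 and \eqref{eq:tail} give $|\zeta|\le C\tau R$. With $v$ the resulting solution on each $\Sigma_k$, put
\[
V_2=\chi_Rv\,\nu,\qquad \cP f=V_1+V_2 .
\]
The field $V_2$ is supported in $\{d\le2R\}$. The bounds on $v$ give $|V_2|\le C\sqrt{1+d}$ and $\|V_2\|_*\le C\sqrt R$. This proves all the claims about the size of $\cP f$. Finally,
\begin{multline*}
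F'(X_0)\cP f-f=\big(F'(X_0)V_2-L(\chi_Rv)\big)+\big(2\nabla\chi_R\cdot\nabla v+v\Delta\chi_R\big)\\
+\chi_R|A|^2\zeta\cdot\nu-(1-\chi_R^2)g .
\end{multline*}
The first term has norm at most $C\tau R^{3/2}$ by \eqref{eq:inner}. The second has norm at most $CR^{-1/2}$, because $[\nabla\chi_R]\le C/R$ and $[\Delta\chi_R]\le C/R^2$. The last two have norms at most $C\tau R$ and $C\tau$. Since $R=\tau^{-1/2}$, all four are $O(\tau^{1/4})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ssec:end}

\subsubsection*{Existence}
Consider $\Psi(f)=f-F(X_0+\cP f)$ on the ball $\|f\|\le2\|F_0\|$ of $\mathcal B$. By Lemma \ref{lem:error}, $\|\cP f\|_*\le C\tau^{3/4}$ on this ball, so $X_0+\cP f$ is an immersion to which \eqref{eq:lip} applies. By Proposition \ref{prop:inverse}, the operator $I-F'(X_0+\cP f)\cP$ has norm at most
\[
C\tau^{1/4}+C\tau^{3/4}\tau^{-1/4}\le C\tau^{1/4}.
\]
Since $\Psi(0)=-F_0$, the map $\Psi$ is a contraction of the ball for $\tau<\tau_0$, where $\tau_0$ has the stated dependence. Its fixed point $f$ satisfies
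\begin{equation}\label{eq:fixed}
\|f\|\le C\tau,\qquad \|f+F_0\|\le C\tau^{5/4}.
\end{equation}
The immersion $X=X_0+\cP f$ solves $F(X)=0$, and $|X-X_0|\le C$. Its image is smooth by elliptic regularity. Its metric is equivalent to the reference metric, hence complete.

Lift $X$ to a periodic immersion into $\R^3$, and restore the grim reapers set aside in Section \ref{sec:flex}, with $X=Y$ on them. The lift is proper, because the lift of $X_0$ is. Let $\cM_\tau$ be the image of $\tau X$. It satisfies \eqref{eq:soliton}, (2) and (3).

\subsubsection*{Embeddedness}
Let $\tau<c\,\eps$ and suppose that $X(P)=X(P')$. The horizontal part of $\tau X$ is within $C\tau$ of $\Gamma(\tau s)$ on the cylinders, and of $p_k$ on the cores. Its $z$-component is within $C\tau$ of $\tau z$. By Lemma \ref{lem:sep}, the reference distance $\ell$ between $P$ and $P'$ is at most $C$. A shortest path between them therefore lies in $\{d\le R\}$ or in $\{d\ge R/2\}$. Let $X_*$ be $Z$ in the first case and $Y$ in the second. Along the path, $|D(X-X_*)|\le C\tau^{1/2}$ by \eqref{eq:XY}, \eqref{eq:XZ} and the bound on $\|\cP f\|_*$.

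We also have $|X_*(P)-X_*(P')|\ge c\,\ell$. For $Y$, this holds because the curvature is at most $\tau$. For $Z$, it holds because Scherk's surface is embedded and periodic, with wings asymptotic to diverging half-planes. Hence $0\ge(c-C\tau^{1/2})\ell$, and $P=P'$. This proves (1) for $\tau<\tau_1:=\min(\tau_0,c\,\eps)$.

If $\tau_1\le\tau<\tau_0$, redefine $\cM_\tau=\cM_{\tau/q}$, with $q$ an integer such that $\tau/q<\tau_1$. This surface satisfies (1)--(3), and the limits in (4) and (5) are unaffected.

\subsubsection*{Convergence to $G$}
Outside a fixed neighborhood of the intersection lines we have $d\ge3R$ for small $\tau$. There, by \eqref{eq:XY}, \eqref{eq:fixed} and Proposition \ref{prop:inverse},
\[
|X-Y|\le C,\qquad |D(X-Y)|+|D^2(X-Y)|\le C\tau .
\]
In the original scale, this part of $\cM_\tau$ is thus a normal graph over $G$ whose $C^1$ norm is $O(\tau)$ and whose $C^2$ norm is bounded. Interior Schauder estimates for \eqref{eq:soliton} bound every $C^r$ norm, uniformly along the grim reapers. Interpolation gives (4).

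\subsubsection*{Convergence to Scherk surfaces}
We first show that $\xi_k(f)/\tau$ has a limit. By \eqref{eq:fixed} and Proposition \ref{prop:flex}(3),
\[
\xi_k(f)/\tau=-\int\mathcal K_k\,d\big(\tau^{-1}\fm_{F_0}\big)+O(\tau^{1/4}).
\]
The measures $\tau^{-1}\fm_{F_0}$ have bounded total variation. Outside the intervals $I_{li}$, their density is the circle mean of $\tau^{-2}\omega F_0(t/\tau,z)$. By Lemma \ref{lem:error}, this density is bounded, is supported in a fixed compact set, and converges pointwise.

The same lemma shows that $\tau^{-1}F_0$ converges pointwise on each $\Sigma_l$, and that it is bounded by $C(1+d)e^{-d}+C\tau$. Since $\tau R\to0$, the integrals $\tau^{-1}\int_{\Sigma_l\cap\{d\le R\}}F_0\nu$ converge. By \eqref{eq:balance}, so do the masses $\tau^{-1}\fm_{F_0}(I_{li})$. Each $I_{li}$ shrinks to $t_{li}$, where $\mathcal K_k$ is continuous. Therefore $\xi_k(f)/\tau$ tends to a horizontal vector $\xi_k^0$.

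On compact subsets of $\Sigma_k$, the maps $X_0-p_k/\tau$ converge smoothly to $Z$. By Proposition \ref{prop:inverse}, $\cP f$ converges there to $\xi_k^0$ in $C^{2,1/2}$. By Lemma \ref{lem:sep}, only points at bounded distance from the $k$th core are mapped to within bounded distance of the line over $p_k/\tau$. Hence $\tau^{-1}T_{kj}(\cM_\tau)$ converges on compact sets to the lift of the Scherk surface $\Sigma_k+\xi_k^0$. Elliptic regularity gives the convergence in every $C^r$ norm, which is (5). \qed

\end{document}
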